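# Translation symmetry of sl(N) link homology: splitting, basepoints and mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that, for a prime $p$, reduced $\mathfrak{sl}(p)$ link homology in characteristic $p$ is independent of the basepoint and determines the unreduced homology. He asked whether this holds for $\mathfrak{sl}(N)$ whenever the characteristic of the coefficient ring $R$ divides $N$. We show that it holds if and only if $N$ is a power of a prime $p$ and $pR=0$. The same condition characterizes invariance under positive Conway mutation of links. For other $N$ we find the optimal partial splitting in characteristic $p$. The method also shows that mod 2 $\mathfrak{sl}(N)$ homology of knots is mutation invariant for every $N$.

## 1. Introduction

Throughout, $N\ge2$ and $R$ is a nonzero commutative ring. Let $C(D;R)$ be the $\mathfrak{sl}(N)$ complex of a diagram $D$ of an oriented link $L$, defined by foam evaluation [RW] with the conventions of [W1]. Its homology is $H(L;R)$. A basepoint $a$ gives a chain map $X_a$ with $X_a^N=0$. The reduced homology $\overline H(L,a;R)$ is the homology of $q^{1-N}X_a^{N-1}C(D;R)$. The unknot $O$ has homology $A=q^{1-N}R[X]/(X^N)$.

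A *mutation* rotates a four-ended tangle by $\pi$ about a coordinate axis and, if necessary, reverses all of its strands. It is *positive* if no reversal is needed. It is *component-preserving* if each endpoint lies on the same link component as its image. Every mutation of a knot is component-preserving.

### Previous results

Shumakovitch [S] proved basepoint independence and the splitting $H\cong\overline H\otimes A$ for $N=2$ over $\mathbb F_2$. Wigderson [Wi] extended the splitting to Bar-Natan's deformation. Wang [W1, Theorem 1.1] proved both statements for $N=p$ prime in characteristic $p$. He showed that they fail when $\operatorname{char}R\nmid N$ and left the remaining cases open. Qi, Robert, Sussan and Wagner [QRSW] gave a second proof for $N=p$.

For $N=2$, mutation invariance over $\mathbb F_2$ is due to Bloom [B] and Wehrli [We2]. Kotelskiy, Watson and Zibrowius [KWZ] proved invariance of reduced Khovanov homology over any field under component-preserving mutation. Jaeger [J] proved invariance of reduced rational $\mathfrak{sl}(N)$ homology, for $N$ odd, under positive component-preserving mutation. He also predicted invariance over $\mathbb F_2$ under all component-preserving mutations for every $N$, and announced the case $N=3$.

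### New results

Let $K_{n,\ell}$ be the negative torus knot obtained by closing $(\sigma_1^{-1}\cdots\sigma_{n-1}^{-1})^\ell$, and put $K=K_{N,N+1}$.

**Theorem A.** *The following are equivalent, where isomorphisms are of bigraded $R$-modules.*

- (a) *$N$ is a power of a prime $p$, and $pR=0$.*
- (b) *$\overline H(L,a;R)\cong\overline H(L,b;R)$ for every link $L$ and all basepoints $a,b$.*
- (c) *$H(L;R)\cong\overline H(L,a;R)\otimes A$ for every link $L$ and basepoint $a$.*
- (d) *$H(L;R)\cong H(L';R)$ whenever $L,L'$ are related by a positive mutation.*

*If (a) holds, these isomorphisms come from isomorphisms of chain complexes. The maps $\Phi$ in (b) and $\Psi$ in (c) satisfy Wang's identities $\Phi X_b+X_a\Phi=0$ and $\Psi X_a+X\Psi=0$. Statement (d) also holds for reduced homology, and for all mutations if $p=2$.*

*If (a) fails, then (b) fails for $K\sqcup O$, (c) fails for $K$, and (d) fails for the pair $K\sqcup K$, $(K\#K)\sqcup O$.*

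This settles Wang's question. For example, the answer is yes for $(N,R)=(4,\mathbb F_2)$ and $(9,\mathbb F_3)$. It is no for $(4,\mathbb Z/4)$, $(6,\mathbb F_2)$ and $(6,\mathbb F_3)$. The next theorem describes what survives for general $N$.

**Theorem B.** *Let $p$ be a prime with $pR=0$, and let $m$ be the largest power of $p$ dividing $N$. There is a bigraded subcomplex $C^\tau\subset C(D;R)$, defined without a basepoint, such that for every basepoint $a$*
$$C(D;R)=\bigoplus_{i=0}^{m-1}X_a^iC^\tau\cong R[X_a]\otimes_{R[X_a^m]}C^\tau .$$
*So, over a field, every Jordan block of $X_a$ on $H(L;R)$ has length divisible by $m$. The knot $K$ has a block of length exactly $m$.*

The counterexamples rest on the following computation. The case $n=2$ was known; see [W1, W2].

**Theorem C.** *Let $2\le n\le N$, and let $\ell>n$ be coprime to $n$. Then $H(K_{n,\ell};R)$ vanishes above homological degree $(n-1)\ell$, and up to a quantum shift*
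$$H^{(n-1)\ell}(K_{n,\ell};R)\cong R[X]\Big/\Big(\tbinom Nj X^{N-j}:0\le j<n\Big),$$
*where $X$ is the basepoint operator.*

Finally, we confirm Jaeger's prediction.

**Theorem D.** *For every $N$, the bigraded space $H(L;\mathbb F_2)$ is invariant under component-preserving mutation. So is $\overline H(L,a;\mathbb F_2)$ for $a$ outside the tangle. In particular, both are mutation invariants of knots.*

We make no claim about non-positive mutations in odd characteristic.

Our main tool is the translation $x\mapsto x+t$ of all foam decorations. Its first-order term is Wang's operator $\nabla$, and it is well defined for the reason he found for $\nabla$. Proposition 2 is a form of the fundamental theorem of Hopf modules; for $N=p$ it corresponds to the Morita argument of [QRSW]. In Section 5, the reduction to two basic webs and the use of a mapping cone follow the strategy of [J].

## 2. Background

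### Foam evaluation

Let $\Lambda=\mathbb Z[\alpha_1,\dots,\alpha_N]^{S_N}$ and $P(z)=\prod_i(z-\alpha_i)$. A facet of a foam with label $k$ may be decorated by a symmetric polynomial in $k$ variables. A *dot* is the variable of a facet labeled 1.

A coloring $c$ assigns a $k$-subset of the *pigments* $\{1,\dots,N\}$ to each facet labeled $k$. At a binding, the subset on the thick facet must be the disjoint union of the other two.

For a colored closed foam $F$, the facets containing $i$ form a closed oriented surface $F_i$. Those containing exactly one of $i,j$ form a closed orientable surface $F_{ij}$, and
$$\chi(F_{ij})=\chi(F_i)+\chi(F_j)-2\chi(F_i\cap F_j).\tag{1}$$
For $i<j$, each boundary circle of $F_i\cap F_j$ is positive or negative according to the cyclic order of the three sheets around it. Let $\theta^+_{ij}$ count the positive circles. The Robert–Wagner evaluation is
$$\langle F\rangle=\sum_c\frac{(-1)^{s(F,c)}\,Q_F(c)}{\prod_{i<j}(\alpha_i-\alpha_j)^{\chi(F_{ij})/2}}\in\Lambda,\qquad s(F,c)=\sum_i i\,\frac{\chi(F_i)}2+\sum_{i<j}\theta_{ij}^+ .\tag{2}$$
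Here $Q_F(c)$ is the product of the decorations, each evaluated at the $\alpha_i$ of its facet.

A *foam space* consists of the $\Lambda$-linear combinations of decorated foams with fixed boundary, modulo those all of whose closures evaluate to zero. Formula (2) gives the following rule.

**(R)** A polynomial in the decorations with coefficients in $\Lambda$ annihilates a foam if it vanishes on every coloring of that foam.

For instance, $P(x)=0$ for every dot $x$, and symmetric polynomials migrate across bindings.

We use the following standard facts. For (F1), see [RW, Theorem 3.30 and Remark 3.31] and [W1, §2.4]. For (F2) and (F3), see [QR], [ETW] and the integral account in [W2, §2].

**(F1)** The foam space of a closed web is a free graded $\Lambda$-module of finite rank. Split unions give tensor products. The construction commutes with base change, and $C(D;R)$ is obtained by the base change $P(z)\mapsto z^N$. The morphism space between two webs in a disc is the foam space of the closed web obtained by gluing them.

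The MOY isomorphisms are local and are given by foams. In particular, a circle labeled $k$ is isomorphic to $\binom Nk$ shifted copies of the empty web. A digon with sides $k,1$ is isomorphic to $k+1$ shifted copies of an edge labeled $k+1$. In both cases the inclusions of the summands are decorated cups.

**(F2)** A crossing of upward strands labeled $k<N$ and $1$ has two resolutions. In $W$, the strands merge into an edge labeled $k+1$ and split again. In $V$, a rung labeled $k-1$ leaves the incoming $k$-edge and joins the incoming 1-edge. For $k=1$ we write $I=V$ and $B=W$.

The zip $\zeta:V\to W$ and the unzip $\eta:W\to V$ are undecorated cones on the closed web formed by $V$ and $W$. The complex of a negative crossing is $V\xrightarrow{\zeta}W$, and that of a positive crossing is $W\xrightarrow{\eta}V$.

**(F3)** Place $W$ in homological degree 0 in both complexes. Then the following moves preserve homotopy type up to a quantum shift:

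- the second Reidemeister move;
- sliding a vertex past a strand (*fork sliding*);
- removing a crossing between the two thin edges at a vertex (*fork twisting*);
- reassociating successive splits or merges.

With the normalization of [W1], which instead puts $I$ in degree 0, the complex of a 1-labeled tangle is invariant under all Reidemeister moves. All these equivalences are given by foams supported in the disc of the move. So they commute with dots on edges that meet the complement of that disc.

We include a proof of one standard relation.

**Lemma 1.** *Let $x$ and $y$ be the dots at the lower and upper ends of a 1-labeled strand of a crossing. Then $\zeta\eta=\pm(x-y)\,\mathrm{id}_W$ and $\eta\zeta=\pm(x-y)\,\mathrm{id}_V$.*

*Proof.* Compare a closure of the identity foam with the same closure of the composite. In a coloring of the former, let $i,j$ be the pigments at $x,y$. If $i=j$, there is no corresponding coloring of the composite, and $x-y$ evaluates to zero. The colorings with $i\ne j$ correspond bijectively to those of the composite.

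For such a coloring, all monochrome surfaces keep their topological type. So do all their pairwise intersections, together with the signs of the boundary circles, except for $F_i\cap F_j$. That surface has a band cut (for $\zeta\eta$) or gains a disc (for $\eta\zeta$). By (1), $\chi(F_{ij})$ drops by 2, and the number of boundary circles changes by one.

The affected circles have a common sign, which is reversed when the order of $i$ and $j$ is reversed. Hence the term of (2) is multiplied by $\pm(\alpha_i-\alpha_j)$, with a sign independent of the coloring. ∎

## 3. Translation and splitting

Let $\tau_t$ add $t$ to every decoration variable and to every $\alpha_i$. The signs and denominators in (2) are unchanged, so $\langle\tau_tF\rangle=\tau_t\langle F\rangle$. Also, $\tau_t$ respects gluing. If all closures of a combination $F$ evaluate to zero, then
$$\langle\tau_tF\cup F'\rangle=\tau_t\langle F\cup\tau_{-t}F'\rangle=0$$
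for every $F'$. Thus $\tau_t$ acts on $\mathcal F[t]$ for every foam space $\mathcal F$. It fixes undecorated foams, so it commutes with all differentials. For any dot $x$,
$$\tau_0=\mathrm{id},\qquad\tau_s\tau_t=\tau_{s+t},\qquad\tau_t\,x=(x+t)\,\tau_t .$$

Call $g\in R[z]$ *additive* if $g(s+t)=g(s)+g(t)$ in $R[s,t]$.

**Proposition 2.** *Let $\mathcal F$ be a foam space, and let $x$ be the dot operator at a 1-labeled boundary edge. Consider either of the following settings.*

1. *$Y=\mathcal F\otimes_{\mathbb Z}R$, $S=R[t]$ and $m=\infty$.*
2. *$g$ is monic and additive of degree $m$, and $f\in R[g]$ is monic of degree $N$ in $z$. Here $Y=\mathcal F\otimes_\Lambda R$ via $P\mapsto f$, and $S=R[t]/(g(t))$.*

*Then $\tau_t$ acts on $Y\otimes_RS$. Put $Y^\tau=\{w\in Y:\tau_tw=w\}$. Every element of $Y$ is uniquely a finite sum $\sum_{i<m}x^iw_i$ with $w_i\in Y^\tau$.*

*Proof.* In setting 2, the base change kills the coefficients of $P(z)-f(z)$. Over $S$ we have $g(z-t)=g(z)$, so $\tau_t$ sends this polynomial to
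$$P(z-t)-f(z)=P(z-t)-f(z-t).$$
Its coefficients lie in the same ideal. Hence $\tau_t$ descends.

In both settings, write $\tau_tw=\sum_{i<m}(\partial_iw)t^i$, so that $\partial_0=\mathrm{id}$. Compare coefficients in $\tau_s\tau_t=\tau_{s+t}$. In setting 2 this is an identity over $R[s,t]/(g(s),g(t))$, where $g(s+t)=0$. We obtain
$$\partial_i\partial_j=\begin{cases}\binom{i+j}{i}\partial_{i+j}&i+j<m,\\0&i+j\ge m.\end{cases}\tag{3}$$
If $w\in Y^\tau$ and $d<m$, then $\tau_t(x^dw)=(x+t)^dw$. Therefore
$$\partial_d(x^dw)=w,\qquad\partial_i(x^dw)=0\quad(i>d).\tag{4}$$

If $\sum_{i\le d}x^iw_i=0$, applying $\partial_d$ gives $w_d=0$. This proves uniqueness.

For existence, take $y\neq0$ and let $d$ be maximal with $\partial_dy\ne0$. By (3), $w=\partial_dy$ lies in $Y^\tau$. By (4), $y-x^dw$ is killed by every $\partial_i$ with $i\ge d$. Induction on $d$ finishes the proof. ∎

**The decomposition in Theorem B.** Take $g=z^m$ and $f=z^N$ at every vertex of the cube of resolutions. The $\partial_i$ are chain maps of quantum degree $-2i$, so the invariants form a bigraded subcomplex $C^\tau$. It is stable under $X_a^m$, because $(X_a+t)^m=X_a^m$ over $S$. Proposition 2 gives the stated decomposition.

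It follows that $H(L;R)\cong R[X_a]\otimes_{R[X_a^m]}H(C^\tau)$. Over a field, a block of length $l$ for $X_a^m$ on $H(C^\tau)$ gives a block of length $ml$ for $X_a$. Sharpness is proved in Section 6.

**Proof that (a) implies (b) and (c).** Now $m=N$. Multiplication by $X_a^{N-1}$ is then an isomorphism $C^\tau\to X_a^{N-1}C(D;R)$ for every $a$. For $w\in C^\tau$, define
$$\Phi(X_a^{N-1}w)=X_b^{N-1}w,\qquad\Psi(X_a^iw)=X_a^{N-1}w\otimes(-X)^i .$$
With the shifts of Section 1, these are bigraded chain isomorphisms, and $\Psi X_a=-X\Psi$. Since $X_b-X_a$ preserves $C^\tau$,
$$\Phi(X_bX_a^{N-1}w)=\Phi\big(X_a^{N-1}(X_b-X_a)w\big)=X_b^{N-1}(X_b-X_a)w=-X_a\Phi(X_a^{N-1}w).\qquad∎$$

**Remark.** Proposition 2 also covers deformations. Let $pR=0$, $N=p^r$ and $f=z^N+\sum_{i<r}a_iz^{p^i}+a$. Then the $f$-deformed complex is $C^\tau\otimes_RR[X]/(f)$, with $C^\tau$ independent of the basepoint. For $f=z^2+hz$ over $\mathbb F_2[h]$, this is the foam version of Wigderson's theorem.

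## 4. The top homology of torus knots

In this section $P=z^N$, we use the homological normalization with $W$ in degree 0, and we ignore overall quantum shifts.

Let $D$ be a closed web diagram whose crossings are all negative and of the type in (F2). Its complex $C(D)$ lies in degrees $\le0$. Put $M(D)=H^0C(D)$. This is the foam space of the all-$W$ resolution modulo the images of the zips. By Lemma 1, **dots on 1-labeled strands slide through crossings in $M(D)$**.

The next lemma is a top-degree version of the two-strand full twist computations in [HRW, W2].

**Lemma 3.** *Suppose $D$ contains a negative full twist of two parallel strands labeled $k<N$ and $1$. Let $x,y$ be the dots on the 1-labeled strand below and above the twist. Let $D'$ be obtained by replacing the twist with a merge into $k+1$ followed by a split. Then*
$$M(D)\cong M(D')/(x-y),$$
*compatibly with dots outside the twist.*

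*Proof.* Let $D_V,D_W$ be the two resolutions of the upper crossing. Their complexes lie in degrees $\le0$, so
$$M(D)=\operatorname{coker}\big(\zeta:M(D_V)\to M(D_W)\big).$$
Change the upper crossing to a positive one, obtaining $D_+$. In the same way,
$$H^1C(D_+)=\operatorname{coker}\big(\eta:M(D_W)\to M(D_V)\big).$$
A second Reidemeister move turns $D_+$ into a diagram with no positive crossings. Thus $H^1C(D_+)=0$, and $\eta$ is onto. Consequently
$$M(D)=M(D_W)/\operatorname{im}(\zeta\eta)=M(D_W)/(x-y),$$
by Lemma 1 and dot sliding at the lower crossing. Fork twisting identifies $M(D_W)$ with $M(D')$. ∎

Let $\Omega_k$ be the web on $k$ upward 1-labeled strands that merges them one at a time from left to right, and then splits them in the reverse order. Let $h_d$ denote the complete symmetric polynomial of degree $d$. The following presentation is known [RW, §4.2].

**Lemma 4.** *For $n\le N$, the foam space over $R$ of the braid-like closure of $\Omega_n$ is*
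$$R[x_1,\dots,x_n]\big/\big(h_{N-j}(x_1,\dots,x_{j+1}):0\le j<n\big),$$
*where the $x_i$ are the dots on the closing strands.*

*Proof.* The web is a circle labeled $n$ with nested digons. By (F1), its foam space is free of rank $\binom Nn n!$ and is spanned by decorations of a single foam. By migration, these decorations are polynomials in the $x_i$.

In every coloring the $x_i$ are distinct roots of $P$. So the divided differences $P[x_1,\dots,x_{j+1}]$ vanish by (R). For $P=z^N$ these are the stated relations.

The relation indexed by $j$ is monic of degree $N-j$ in $x_{j+1}$. Hence the quotient ring is free of rank $N(N-1)\cdots(N-n+1)$. A surjection between free modules of equal finite rank is an isomorphism. ∎

**Proof of Theorem C.** Put $J_{k+1}=\sigma_k^{-1}\cdots\sigma_1^{-1}\sigma_1^{-1}\cdots\sigma_k^{-1}$. The negative full twist on $n$ strands is $J_2\cdots J_n$. So $K_{n,\ell}$ is the closure of $J_2\cdots J_n\beta$, where $\beta=(\sigma_1^{-1}\cdots\sigma_{n-1}^{-1})^{\ell-n}$. The permutation $w$ of $\beta$ is an $n$-cycle.

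Read words from bottom to top. For $1\le k\le n$, let $D_k$ be the closure of
$$\Omega_k\,J_{k+1}\cdots J_n\,\beta,$$
with $\Omega_k$ on the first $k$ strands. Let $x_i$ be the dots at the bottom, and let $y_i$ be those just below $\beta$. The knot diagram $D_1$ has $(n-1)\ell$ crossings, all negative. In the normalization of [W1], its complex therefore ends in degree $(n-1)\ell$, and its homology there is $M(D_1)$.

For $k<n$, slide the splitting vertices of $\Omega_k$ upward through $J_{k+1}$. This turns $J_{k+1}$ into a full twist of strands labeled $k$ and $1$. The replacement in Lemma 3 then produces $D_{k+1}$. Since dots slide through the pure braid $J_{k+2}\cdots J_n$, we obtain
$$M(D_k)\cong M(D_{k+1})/(x_{k+1}-y_{k+1}),$$
compatibly with all $x_i$ and $y_i$. In $M(D_n)$, sliding through $\beta$ gives $y_i=x_{w(i)}$. Therefore
$$M(D_1)\cong M(D_n)/(x_i-x_{w(i)}:2\le i\le n).$$
As $w$ is an $n$-cycle, these relations identify all the $x_i$ with one variable $X$.

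Reassociation and fork twisting absorb the crossings of $\beta$ into $\Omega_n$, compatibly with the $x_i$. So $M(D_n)$ is the module of Lemma 4. Finally, with $j+1$ arguments,
$$h_{N-j}(X,\dots,X)=\binom Nj X^{N-j}.\qquad∎$$

## 5. Mutation

We may assume that the tangle $T$ being mutated has two incoming ends at the bottom and two outgoing ends at the top. Indeed, if incoming and outgoing ends alternate, make a second Reidemeister move on two adjacent ends and absorb one new crossing into $T$. A flype identifies the three mutations of the enlarged tangle with those of $T$ (compare [J, §3]). This preserves both positivity and the component-preserving property.

Fix a field $\Bbbk$. Let $\mathcal U$ be the additive graded category of webs with this boundary, whose morphisms are the foam spaces over $\Lambda\otimes\Bbbk$. Let $\varphi:\mathcal U\to\mathcal W$ be the specialization $P\mapsto z^N$. Write $[\![T]\!]$ for the complex of $T$ over $\mathcal U$.

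Let $x_1,x_2$ be the dots at the bottom ends and $y_1,y_2$ those at the top ends, numbered from left to right. They commute with all morphisms. The translation-invariant morphisms form a subcategory $\mathcal U^\tau$, which contains the differential of $[\![T]\!]$.

### 5.1 A translation-invariant model

Put $u=y_1-x_1$ and $v=y_2-x_1$. Since $P(x_1)=0$, we can write
$$P(x_1+z)=\sum_{i=1}^Nb_iz^i,\qquad b_N=1 .$$
The operators $u,v,b_i$ are translation invariant. Define
$$Z=\Bbbk[u,v,b_1,\dots,b_{N-1}]/(uv),\qquad G=\sum_{i=1}^Nb_i(u+v)^{i-1}\in Z .$$

**Lemma 5.** *In $\mathcal U^\tau$ we have*
$$\operatorname{End}(I)=Z/(u,vG),\qquad\operatorname{End}(B)=Z/(G),$$
$$\operatorname{Hom}(I,B)=Z/(u,G)\cdot\zeta,\qquad\operatorname{Hom}(B,I)=Z/(u,G)\cdot\eta .$$
*The composites $\zeta\eta$ and $\eta\zeta$ are $\pm v$.*

*Proof.* First work in $\mathcal U$. The relevant closed webs are two circles, a 2-labeled circle with two digons, and a 2-labeled circle with one digon. By (F1) and migration, the four morphism spaces are generated over $\Lambda\otimes\Bbbk$ and the boundary dots by $\mathrm{id}_I$, $\mathrm{id}_B$, $\zeta$ and $\eta$. Their ranks are $N^2$, $2N(N-1)$, $N(N-1)$ and $N(N-1)$.

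By (R), on all four spaces we have $P(x_1)=0$, $x_1+x_2=y_1+y_2$ and $x_1x_2=y_1y_2$. The last two relations say that $x_2=x_1+u+v$ and $uv=0$. The coefficients of $P(z)$ and of $P(x_1+z)$ determine each other over $\Bbbk[x_1]$. So the quotient of $(\Lambda\otimes\Bbbk)[x_1,x_2,y_1,y_2]$ by these three relations is $Z[x_1]$. In it, $G$ is the divided difference $P[x_1,x_2]$.

Again by (R), we have $u=0$ and $vG=P(x_2)=0$ on $I$, while $G=0$ on $B$. The three resulting quotients of $Z[x_1]$ are obtained from $(\Lambda\otimes\Bbbk)[x_1]/(P(x_1))$ as follows:

- for $(u,vG)$, adjoin a root $x_2$ of $P$;
- for $(u,G)$, adjoin a root $x_2$ of $P[x_1,\,\cdot\,]$;
- for $(G)$, adjoin such an $x_2$ and then a root $y_1$ of $(z-x_1)(z-x_2)$.

They are free of ranks $N^2$, $N(N-1)$ and $2N(N-1)$. Hence they are the morphism spaces of $\mathcal U$. All the relations lie in $Z$, so the uniqueness in Proposition 2 identifies the invariant parts as stated. The last assertion is Lemma 1, since $x_2-y_1=v$. ∎

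**Lemma 6.** *The complex $[\![T]\!]$ is isomorphic over $\mathcal U^\tau$ to a complex $E$ whose terms are direct sums of shifts of $I$ and $B$.*

*Proof.* Degree-zero morphism spaces in $\mathcal U$ are finite dimensional, so its idempotent completion is a Krull–Schmidt category. The objects $I$ and $B$ are indecomposable, because their degree-zero endomorphisms are scalars.

Work in the split Grothendieck group. The Euler characteristic $[T]$ of a tangle complex is an isotopy invariant by (F3). At any crossing,
$$[T_\pm]=q^{\pm(N-1)}[T_I]-q^{\pm N}[T_B].\tag{5}$$
Eliminating $[T_B]$ gives the HOMFLY-PT skein relation. Switch crossings to reach a descending diagram, and induct on the number of crossings. A descending tangle is $I$ or a single crossing, together with split unknots. Thus every $[T]$ lies in the $\mathbb Z[q^{\pm1}]$-span of $[I]$ and $[B]$.

By (5), the class of any resolution $\Gamma$ is a combination of tangle classes, so it lies in the same span. By Krull–Schmidt, $\Gamma$ is isomorphic in $\mathcal U$ to a sum of shifts of $I$ and $B$.

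By Proposition 2, each morphism of $\mathcal U$ is uniquely $\sum_ix_1^if_i$ with all $f_i$ invariant. Since $x_1$ is central, taking $f_0$ defines a degree-preserving additive functor $\mathcal U\to\mathcal U^\tau$ that fixes objects. It turns the isomorphisms just found into isomorphisms in $\mathcal U^\tau$. Transport the differential along them. ∎

Let $Z'=\Bbbk[x_1,u,v]/(uv)$. It acts centrally on the morphisms among $I$ and $B$ in $\mathcal W$. The specialization $\varphi$ is induced by the map $Z\to Z'$ that fixes $u,v$ and satisfies
$$\varphi(b_i)=\tbinom Ni\,x_1^{N-i}.\tag{6}$$

### 5.2 The mutation functor

**Lemma 7.** *Let $T'$ be a mutant of $T$. Assume either that $\operatorname{char}\Bbbk=2$, or that $N$ is odd and the mutation is positive. Then there is a degree-preserving additive automorphism $\rho$ of $\mathcal W$ with $\rho\varphi[\![T]\!]=\varphi[\![T']\!]$. It fixes $I,B,\zeta,\eta$, and it fixes $u,v$ on these objects.*

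*Proof.* A mutation preserves crossing signs. On the cube of resolutions it acts by a reflection or rotation of the disc, followed if necessary by orientation reversal. This operation fixes $I,B,\zeta,\eta$. We must extend it to decorated foams in a way that respects the relations.

In characteristic 2, formula (2) depends only on the labeled, decorated stratified space. So the geometric operation itself defines $\rho$. It permutes the four boundary dots by a double transposition. On $I$ and $B$ their sum is zero, so $\rho$ adds the same element $t\in\{u,v,u+v\}$ to all four. Hence it fixes $u$ and $v$.

Now let $N$ be odd and the mutation positive. The operation is then the left-right reflection. Let $\rho$ also negate all decoration variables and all $\alpha_i$.

Reflection exchanges positive and negative circles. An orientable surface has Euler characteristic congruent mod 2 to its number of boundary circles. So, by (1), reflection changes $s(F,c)$ mod 2 by
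$$\sum_{i<j}\chi(F_i\cap F_j)=(N-1)\sum_i\frac{\chi(F_i)}2-\sum_{i<j}\frac{\chi(F_{ij})}2\equiv\sum_{i<j}\frac{\chi(F_{ij})}2 .$$
This is exactly the sign acquired by the denominator of (2) under $\alpha\mapsto-\alpha$. Therefore $\langle\rho F\rangle(\alpha)=\langle F\rangle(-\alpha)$, and $\rho$ is well defined on $\mathcal U$ and on $\mathcal W$.

On $I$ and $B$, it sends $(x_1,x_2,y_1,y_2)$ to $(-x_2,-x_1,-y_2,-y_1)$. This subtracts $x_1+x_2=y_1+y_2$ from each dot, so it fixes $u$ and $v$. ∎

**Proof that (a) implies (d).** Let $N=p^r$ and $\Bbbk=\mathbb F_p$. Lemma 7 applies to every positive mutation, and to every mutation if $p=2$.

By (6), $\varphi(b_i)=0$ for $i<N$. By Lemma 5, every entry of the differential of $\varphi E$ is then a polynomial in $u,v$ times an identity, $\zeta$ or $\eta$. So $\rho\varphi E=\varphi E$, and
$$\varphi[\![T']\!]=\rho\varphi[\![T]\!]\cong\rho\varphi E=\varphi E\cong\varphi[\![T]\!].$$
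Glue in the outer tangle and tensor with $R$. We obtain a bigraded isomorphism of link complexes that commutes with basepoint operators outside the tangle. It restricts to the reduced complexes, and by (b) the location of the basepoint does not matter. ∎

### 5.3 Proof of Theorem D

Let $\Bbbk=\mathbb F_2$ and let $N$ be arbitrary. On $Z'$, the map $\rho$ fixes $u,v$ and sends $x_1$ to $x_1+t$, where $t\in\{u,v,u+v\}$. Put $\varphi'=\rho\varphi:Z\to Z'$.

**Step 1: a divided difference of the two specializations.** By (6), for $2\le i<N$ there are homogeneous elements $c_i\in Z'$, of polynomial degree $N-i-1$, with
$$tc_i=\varphi'(b_i)+\varphi(b_i).\tag{7}$$
Define $c_1=\sum_{i=2}^{N-1}c_i(u+v)^{i-1}$.

The element $\varphi(G)=h_{N-1}(x_1,x_2)$ is a polynomial in $x_1+x_2=y_1+y_2$ and $x_1x_2=y_1y_2$. So it is fixed by $\rho$. Expanding $\varphi'(G)=\varphi(G)$ shows that (7) also holds for $i=1$.

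Consider the ring map $Z\to Z'[\epsilon]/(\epsilon^2+t\epsilon)$ that fixes $u,v$ and sends $b_i$ to $\varphi(b_i)+\epsilon c_i$. Write it as $f\mapsto\varphi(f)+\epsilon\,\delta(f)$. Setting $\epsilon=t$, and using multiplicativity, gives
$$\varphi'=\varphi+t\delta,\qquad\delta(fg)=\delta(f)\varphi(g)+\varphi'(f)\delta(g).\tag{8}$$
We have $\delta(u)=\delta(v)=0$, and $\delta(G)=0$ by the choice of $c_1$. Hence $\delta(fg)=\delta(f)\varphi(g)$ for $g\in\{u,v,G,vG\}$.

By Lemma 5, the formula
$$\delta(f\,s)=\delta(f)\,s,\qquad s\in\{\mathrm{id}_I,\mathrm{id}_B,\zeta,\eta\},$$
therefore gives well-defined maps from the morphism spaces of that lemma to those of $\mathcal W$. Since $\zeta\eta$ and $\eta\zeta$ equal $v$, the identities (8) hold for composition of morphisms.

**Step 2: the cones of $t$ are isomorphic.** Let $d$ be the differential of $E$. Put $d_0=\varphi(d)$, $d_1=\varphi'(d)$ and $\gamma=\delta(d)$. From (8) and $d^2=0$,
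$$d_1=d_0+t\gamma,\qquad\gamma d_0=d_1\gamma .$$
Consequently
$$\begin{pmatrix}1&0\\\gamma&1\end{pmatrix}\begin{pmatrix}d_0&t\\0&d_0\end{pmatrix}=\begin{pmatrix}d_1&t\\0&d_1\end{pmatrix}\begin{pmatrix}1&0\\\gamma&1\end{pmatrix}.$$
The map $\gamma$ has bidegree $(1,-2)$. So this is a bigraded isomorphism between the cones of $t$ on $\varphi E\cong\varphi[\![T]\!]$ and on $\varphi'E\cong\varphi[\![T']\!]$. Gluing in the outer tangle gives
$$\operatorname{Cone}\big(t\mid C(D;\mathbb F_2)\big)\cong\operatorname{Cone}\big(t\mid C(D';\mathbb F_2)\big),$$
where $D,D'$ are the mutant diagrams.

**Step 3: cancellation.** The operator $t$ is the sum of the dots at one endpoint and at its image under the rotation. These points lie on the same component of $L$. They also lie on the same component of $L'$, since the rotation preserves the way the tangle pairs its endpoints.

By Lemma 1, the reverse of the differential at a crossing is a null-homotopy of the difference of the dots on the two sides of a strand. Summing along the component shows that $t$ is null-homotopic on both link complexes.

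Each cone thus has Poincaré polynomial $(1+h^{-1}q^2)$ times that of the corresponding link, where $h$ records homological degree. Cancelling this factor gives $H(L;\mathbb F_2)\cong H(L';\mathbb F_2)$.

All maps and homotopies used commute with $X_a$ for $a$ outside the tangle. The same argument therefore applies to the reduced subcomplexes. ∎

## 6. The converse and sharpness

Put $c=N^2-1$ and $M=H^c(K;R)$. Theorem C with $n=N$ gives, up to shift,
$$M=\bigoplus_{i=0}^{N-1}M_i,\qquad M_i=(R/\mathfrak a_i)\,X^i,\qquad\mathfrak a_i=\Big(\tbinom N1,\dots,\tbinom Ni\Big)\subset R,\tag{9}$$
with $\mathfrak a_0=0$. Let $\mathfrak a=\mathfrak a_{N-1}$. By symmetry of binomial coefficients, $\mathfrak a_i=\mathfrak a$ for $\lfloor N/2\rfloor\le i<N$.

Classically, the greatest common divisor of the $\binom Nj$ with $0<j<N$ is $p$ if $N$ is a power of a prime $p$, and is 1 otherwise. So condition (a) is equivalent to $\mathfrak a=0$.

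**End of the proof of Theorem A.** Suppose $\mathfrak a\neq0$. We claim that neither $M$ nor $M\otimes_RM$ has the form $Y\otimes_RA$ for a graded module $Y$.

In a module $Y\otimes A$ that is bounded below, the lowest nonzero graded piece is isomorphic to a direct summand of the piece $2(N-1)$ degrees higher. For both $M$ and $M\otimes M$, the lowest piece is $R$. The pieces $2(N-1)$ degrees higher are
$$M_{N-1}\qquad\text{and}\qquad\bigoplus_{i+j=N-1}M_i\otimes M_j .$$
Both are annihilated by $\mathfrak a$, since $\max(i,j)\ge\lfloor N/2\rfloor$. So neither has $R$ as a summand. This proves the claim.

The claim for $M$ shows that (c) fails for $K$.

By the split union formula, the reduced homology of $K\sqcup O$ is $H(K;R)$ for a basepoint on $O$. It is $\overline H(K,a;R)\otimes A$ for a basepoint $a$ on $K$. So (b) fails.

For (d) we use the construction of [We1]. Take two vertical strands with $K$ tied in the left one, and close them with a second copy of this tangle. The result is $K\sqcup K$. Rotating the first tangle about the vertical axis is a positive mutation, and it produces $(K\#K)\sqcup O$.

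The complex of $K$ ends in degree $c$, so right exactness of the tensor product gives $H^{2c}(K\sqcup K;R)=M\otimes M$. On the other hand,
$$H^{2c}\big((K\#K)\sqcup O;R\big)=H^{2c}(K\#K;R)\otimes A .$$
By the claim, these are not isomorphic, and (d) fails. ∎

**End of the proof of Theorem B.** Modulo $p$ we have $(1+z)^N=(1+z^m)^{N/m}$ with $p\nmid N/m$. Thus $\binom Ni=0$ in $R$ for $0<i<m$, and $\binom Nm$ is a unit. By (9), $H^c(K;R)\cong R[X]/(X^m)$. Over a field this is a single Jordan block of length $m$. ∎
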